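\documentclass{amsart}
\usepackage{amssymb,amsmath,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tE}{\widetilde{E}}

\title{Cores and Constant Configurations in Steiner Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the configurations whose number of occurrences in a Steiner system depends only on the order of the system. For Steiner triple systems they are the configurations with at most three lines and those in which all lines but at most one are concurrent. We also prove the 1997 conjecture of Horak, Phillips, Wallis, and Yucas that the numbers of cores (configurations of minimum degree at least two) are linearly independent. This was known, by computer, up to eight lines. Both problems are solved for Steiner systems $S(t,k,v)$ with arbitrary $k>t\geq 2$.
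\end{abstract}

\maketitle

\section{Introduction}
This paper is about counting small configurations in Steiner systems. Fix integers $k>t\geq2$. A \emph{Steiner system} $S(t,k,v)$ is a family of $k$-subsets (\emph{blocks}) of a $v$-set covering every $t$-subset exactly once. Its order $v$ must be \emph{admissible}, that is, $\binom{k-i}{t-i}$ divides $\binom{v-i}{t-i}$ for $0\le i<t$. Steiner triple systems are the case $(t,k)=(2,3)$. A \emph{configuration} is a finite family of $k$-sets (\emph{lines}), any two of which share at most $t-1$ points. For a configuration $C$ and a Steiner system $S$ we write
\[ N_C(S)=\bigl|\{F\subseteq S : F \mbox{ is isomorphic to } C\}\bigr|. \]
We call $C$ \emph{constant} if $N_C(S)$ depends only on $v$, and \emph{variable} otherwise.

In a family of lines, a \emph{joint} is a point on at least two lines, and a line is \emph{loose} if it contains at most $t$ joints. A \emph{core} is a non-empty family which, taken by itself, has no loose line. For triple systems this says that every point has degree at least two, and cores are also called \emph{full} configurations. The smallest one is the Pasch configuration, with four lines on six points.

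The counts $N_C$ have been studied mostly for triple systems; see the survey \cite{GG} and Chapter 13 of \cite{CR}. There every configuration with at most three lines is constant. Grannell, Griggs, and Mendelsohn \cite{GGM} showed that five of the sixteen configurations with four lines are constant, and that the other eleven counts are determined by $v$ and the number of Pasch configurations. Five lines were treated in \cite{DMGG}. Horak, Phillips, Wallis, and Yucas \cite{HPWY} proved that if $C$ has $n$ lines, then $N_C$ is a linear combination of $1$ and the counts of the cores with at most $n$ lines, with coefficients that are polynomials in $v$. They conjectured that this generating set is a basis.

\begin{conj}[Horak, Phillips, Wallis, and Yucas]\label{conj}
For every $n$, none of the counts $N_K$ of cores with at most $n$ lines in Steiner triple systems is a linear combination of $1$ and the others, with coefficients depending only on $v$.
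\end{conj}

The case $n=6$ is in \cite{HPWY}, and $n=7$ is an unpublished result of Urland. The strongest earlier result that we know of was obtained by Heinlein and \"Osterg\aa rd \cite{HO}, who counted 179 cores in 623 random systems of order 25.

\begin{thm}[Heinlein and \"Osterg\aa rd]
Conjecture \ref{conj} holds for $n\leq 8$.
\end{thm}

We prove the conjecture for all $n$, at every large order, and for all $t$ and $k$.

\begin{thm}\label{basis}
For every $n$ there is a $v_0=v_0(t,k,n)$ such that for every admissible $v\geq v_0$ the function $1$ and the functions $N_K$, where $K$ runs over the isomorphism types of cores with at most $n$ lines, are linearly independent on the set of Steiner systems $S(t,k,v)$. For triple systems one can take $v_0=9n+1$.
\end{thm}

The second problem is to decide which configurations are constant. Five infinite families of constant configurations of triples were found in \cite{HPWY}. They are obtained by adding one line to a star. A complete characterization has remained open; see \cite[Section 2.1]{HO}. Our main result gives one. Call a family of lines \emph{elementary} if at least one of the following holds.
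\begin{enumerate}[label=(\alph*)]
\item It has at most two lines, or it has three lines with at least $t-2$ common points.
\item There is a set $D$ of $t-1$ points which is contained in every line with at most one exception, and the exceptional line contains $t-2$ points of $D$.
\item There is a set $W$ of $t+1$ points such that every line contains at least $t$ points of $W$.
\end{enumerate}
For $t=2$ this means that there are at most three lines, or that all lines but at most one are concurrent.

\begin{thm}\label{main}
A configuration is constant if and only if it is elementary. If $C$ is not elementary, then for every sufficiently large admissible $v$ there are two Steiner systems of order $v$ with different values of $N_C$. For a configuration of $n$ triples this holds for all admissible $v\geq 9n+1$ with at most $3n$ exceptions.
\end{thm}

The difficulty is that the formula for $N_C$ comes from repeated inclusion and exclusion, so the contributions of a core might cancel. We show that their leading parts have predictable signs, much as the coefficients of the chromatic polynomial do under deletion and contraction. The only outside results that our proofs use are the following embedding theorems.

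\begin{thm}\label{embed}
Let $P$ be a configuration on $u$ points.
\begin{enumerate}[label=(\roman*)]
\item \textup{(Bryant and Horsley \cite{BH})} If $(t,k)=(2,3)$, then $P$ is contained in a Steiner triple system of every admissible order $v\geq 2u+1$.
\item \textup{(Keevash \cite{Ke}; Glock, K\"uhn, Lo, and Osthus \cite{GKLO})} For any $t$ and $k$, $P$ is contained in an $S(t,k,v)$ for every sufficiently large admissible $v$.
\end{enumerate}
\end{thm}

Part (ii) is the clique decomposition theorem of \cite{Ke,GKLO} applied to the $t$-sets not covered by $P$. They form a hypergraph which satisfies the divisibility conditions and in which every $(t-1)$-set has degree $v-O(1)$.

Section \ref{sec:cores} proves Theorem \ref{basis}, and Sections \ref{sec:with} and \ref{sec:without} prove Theorem \ref{main}. The classification for small $t$ is listed in Table \ref{table}.

\section{Cores}\label{sec:cores}

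\subsection{Linear relations}

We attach a trade to every line of a core and switch these trades independently. The trades themselves are standard.

\begin{lem}\label{trade}
There are configurations $T^+$ and $T^-$ which cover the same $t$-sets and are such that a line of $T^+$ and a line of $T^-$ always share at most $t$ points. For triple systems they can be chosen on six points.
\end{lem}

\begin{proof}
Take a prime $q\geq k$, and to a polynomial $f$ over $\FF_q$ assign the line $\{(i,f(i)):1\leq i\leq k\}$. Let $T^+$ come from the polynomials of degree less than $t$, and $T^-$ from the monic polynomials of degree $t$. By interpolation, each family covers exactly once every $t$-set with distinct first coordinates. Two polynomials, one of each kind, agree in at most $t$ places. For triple systems take
\[ T^+=\{xyz,\ xy'z',\ x'yz',\ x'y'z\},\qquad T^-=\{x'y'z',\ x'yz,\ xy'z,\ xyz'\}. \qedhere\]
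\end{proof}

\begin{proof}[Proof of Theorem~\ref{basis}]
Let $K$ be a core with lines $\ell_1,\ldots,\ell_m$, where $m\leq n$. For each $i$ take a copy $(T_i^+,T_i^-)$ of the trade with $\ell_i\in T_i^+$. Its points outside $\ell_i$ are new, and different for different $i$. A line of $T_i^+$ other than $\ell_i$ has at most $t-1$ points in $K$, so $P=T_1^+\cup\dots\cup T_m^+$ is a configuration. By Theorem \ref{embed} it lies in a Steiner system $S$ of order $v$, provided that $v$ is admissible and at least some $v_0(t,k,n)$. For triple systems $K$ has at most $3m/2$ points and $P$ has at most $9m/2$, so $v\geq 9n+1$ is enough.

For $I\subseteq\{1,\ldots,m\}$ let $S_I$ be the Steiner system obtained from $S$ by replacing $T_i^+$ with $T_i^-$ for every $i\in I$. For a function $f$ on the systems of order $v$ put
\[ \Delta_K f=\sum_I(-1)^{|I|}f(S_I). \]
Clearly $\Delta_K1=0$. We claim that for every core $K'$ with at most $m$ lines
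\begin{equation}\label{dual}
\Delta_KN_{K'}=\begin{cases}1&\mbox{if $K'$ is isomorphic to $K$,}\\0&\mbox{otherwise.}\end{cases}
\end{equation}
Let $F$ be a copy of $K'$ on the points of $S$. Its contribution to the left side is the sum of $(-1)^{|I|}$ over all $I$ with $F\subseteq S_I$. If $F$ has no line in $T_i^+\cup T_i^-$ for some $i$, then the terms with $i\in I$ cancel those with $i\notin I$. The $m$ families $T_i^+\cup T_i^-$ are pairwise disjoint, so in the remaining case $F$ consists of exactly one line $B_i$ from each. The new points of $B_i$ lie on no other line of $F$. If $B_i\neq\ell_i$, then $B_i$ has at most $t$ points in $K$, and so it is loose in $F$. Since $F$ is a core, it follows that $F=K$. Finally $K\subseteq S_I$ only for $I=\emptyset$, which proves \eqref{dual}.

Now suppose that $c_0+\sum c_KN_K=0$ on the systems of order $v$. If some $c_K$ is non-zero, choose such a $K$ with the most lines. Applying $\Delta_K$ gives $c_K=0$, a contradiction. So every $c_K$ is zero, and then so is $c_0$.
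\end{proof}

The proof works over any field, so there are no linear congruences modulo a prime among these counts either.

\subsection{Polynomial relations}

The next statement is an analogue of Whitney's theorem \cite{Wh} on the algebraic independence of subgraph counts in graphs.

\begin{prop}
Let $v\geq v_0(t,k,n)$ be admissible. The monomials $N_{K_1}\cdots N_{K_s}$, where $s\geq0$ and $K_1,\ldots,K_s$ are connected cores with at most $n$ lines in total, are linearly independent on the systems of order $v$.
\end{prop}

\begin{proof}
Such a monomial counts $s$-tuples of copies, and a union of cores is a core. For $s\geq1$ it is therefore a positive multiple of $N_K$, where $K$ is the disjoint union of the $K_i$, plus a combination of counts of cores with fewer points and at most $n$ lines. Different monomials give different $K$. In a non-trivial relation, a monomial for which $K$ has the most points would contradict Theorem \ref{basis}.
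\end{proof}

\section{Configurations containing a core}\label{sec:with}

We will remove points one at a time, so we have to allow shorter lines. A \emph{partial system} $L$ is a finite set of points with a family of lines, each of size between $t+1$ and $k$, any two of which share at most $t-1$ points. Isolated points are allowed. It is \emph{complete} if all its lines have size $k$. Joints, loose lines, cores and elementary families are defined as before. We say that $L$ \emph{contains a core} if some subfamily of its lines is a core. Let $p(L)$ be the number of points, and put
\[ \delta(L)=p(L)-\sum_{\ell}(|\ell|-t), \]
where the sum is over the lines of $L$.

Let $E_L(S)$ be the number of injections from the points of $L$ to those of $S$ which map every line into a block. Two short lines may go into the same block. For a configuration $C$ we have $E_C=|\mathrm{Aut}(C)|\,N_C$. If $x$ is an isolated point of $L$, then
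\begin{equation}\label{isolated}
E_L=(v-p(L)+1)\,E_{L-x}.
\end{equation}

An \emph{expansion} of a function $f$ is an identity
\[ f=a_0(v)+\sum_K a_K(v)E_K, \]
valid for Steiner systems of all orders, where $a_0$ and the $a_K$ are polynomials and $K$ runs over finitely many non-isomorphic configurations that are cores. By Theorem \ref{basis} a function has at most one expansion. Its \emph{terms} are the non-zero summands $c\,v^iE_K$, and the \emph{weight} of such a term is $i+\delta(K)$. The polynomial $a_0$ contributes no terms.

An \emph{image} of a family of lines is a configuration obtained from it by identifying points, so that the points of each line stay distinct and different lines stay different. For triple systems, the existence of the expansion below is the theorem of \cite{HPWY} quoted in the introduction. We also need its weights.

\begin{lem}\label{expansion}
Let $C$ be a complete partial system. Then $E_C$ has an expansion, whose polynomials have degree at most $p(C)$, with the following properties.
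\begin{enumerate}[label=(\roman*)]
\item Every core occurring in it is an image of a subfamily of the lines of $C$.
\item No term has weight greater than $\delta(C)$.
\item There is a term of weight $\delta(C)$ if and only if $C$ contains a core. In that case there is only one, and it is a positive multiple of some $v^iE_K$, where $K$ is the union of all cores in $C$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $p(C)$. Isolated points are removed by \eqref{isolated}. If there are none, and $C$ is empty or a core, there is nothing to prove. Otherwise let $\ell$ be a line with $j\leq t$ joints, and let $C'$ be obtained by removing $\ell$ and its other $k-j$ points. Then $C'$ contains the same cores as $C$, and $\delta(C')=\delta(C)-(t-j)$.

A map counted by $E_{C'}$ can be extended in exactly
\[ \lambda(v)=(k-j)!\binom{v-j}{t-j}\Big/\binom{k-j}{t-j} \]
ways to a map which sends $\ell$ bijectively onto a block. Sort the extended maps according to which points they identify. The injective ones are counted by $E_C$. Every other pattern that can occur either identifies $\ell$ with a line of $C'$, which is possible only if $j<t$, or turns $C$ into a complete partial system $C''$ with the same number of lines and fewer points. Hence
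\[ E_C=(\lambda(v)-c)E_{C'}-\sum E_{C''}, \]
where $c$ is a constant which is zero if $j=t$. The polynomial $\lambda(v)-c$ has degree $t-j$ and positive leading coefficient, and $\delta(C'')<\delta(C)$ for each $C''$. All the assertions follow by induction.
\end{proof}

By (iii), a configuration containing a core is variable. Adding disjoint lines to a core also shows that every core with at most $n$ lines does appear in the formula for some configuration with exactly $n$ lines. Part (i) will handle the elementary configurations, because of the following facts.

\begin{lem}\label{elementary}
In an elementary family any three lines share at least $t-2$ points. All its lines but at most one are loose, and all are loose if there are at most three. Subfamilies and images of an elementary family are elementary. In particular none of them is a core.
\end{lem}

\begin{proof}
The first statement is clear in each of (a), (b) and (c). So if there are at most three lines, each has at most $2(t-1)-(t-2)=t$ joints. In (b), two lines through $D$ meet only in $D$, and each meets the exceptional line in at most one further point. So they are loose. In (c), if there are at least two lines, then every line misses exactly one point of $W$, and different lines miss different points. Two lines then share $t-1$ points of $W$, so all joints lie in $W$ and all lines are loose.

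The three conditions pass to subfamilies, and (a) passes to images. If there are at least three lines, then any two points of $D$ in (b), or of $W$ in (c), lie on a common line. They cannot be identified, so (b) and (c) pass to images too.
\end{proof}

We also need a version of Lemma \ref{expansion}(iii) for short lines. Define the \emph{excess} of a non-empty family $\cA$ of sets to be
\[ \Bigl|\bigcup_{A\in\cA}A\Bigr|-t-\sum_{A\in\cA}(|A|-t). \]
A single set has excess $0$, and a pair $\{A,B\}$ has excess $t-|A\cap B|$. A family is \emph{sparse} if none of its non-empty subfamilies has negative excess.

\begin{lem}\label{positive}
Let $L$ be a sparse partial system containing a core. Then $E_L$ has an expansion, the largest weight of a term is $\delta(L)$, and all terms of that weight have positive coefficients.
\end{lem}

\begin{proof}
A map counted by $E_L(S)$ determines a complete partial system $C$ inside $S$, consisting of the images of the points together with the blocks that contain the images of the lines. The number of maps which determine a given $C$ depends only on $L$ and the isomorphism type of $C$. So $E_L$ is a linear combination of finitely many $E_C$, with positive coefficients independent of $S$.

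For a line $B$ of such a $C$, let $U_B$ be the union of the lines of $L$ mapped into $B$. Then $p(C)\leq p(L)+\sum_B(k-|U_B|)$, and since $L$ is sparse,
\[ \delta(C)\leq p(L)-\sum_B(|U_B|-t)\leq\delta(L). \]
One of the systems $C$ is obtained by filling up each line of $L$ with new points of its own. It contains a core and has $\delta(C)=\delta(L)$. Now apply Lemma \ref{expansion}.
\end{proof}

\section{Configurations without a core}\label{sec:without}

Let $x$ be a point of a partial system $L$ which is not a joint. We consider two kinds of \emph{moves}.
\begin{itemize}
\item \emph{Deletion.} Remove $x$ from the point set and from its line, if it has one. If only $t$ points of the line remain, discard the line and keep these points. The result is denoted by $L-x$.
\item \emph{Transfer.} If $x$ lies on the line $\ell$ and $y$ is a point outside $\ell$, replace $x$ by $y$ in $\ell$ and remove $x$ from the point set. This is allowed only if any two lines still share at most $t-1$ points.
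\end{itemize}
Any loose line can be removed by deletions, without changing the other lines. Theorem \ref{main} will follow from two propositions.

\begin{prop}\label{nocancel}
If some sequence of moves takes the configuration $C$ to a partial system containing a core, then the expansion of $E_C$ has a term.
\end{prop}

\begin{prop}\label{reach}
If a partial system is not elementary, then some sequence of moves, possibly empty, takes it to a partial system containing a core.
\end{prop}

\subsection{Signs}

Put $\tE_L=(-1)^{\delta(L)}E_L$. Then \eqref{isolated} becomes
\begin{equation}\label{rec1}
\tE_L=(p(L)-1-v)\,\tE_{L-x}.
\end{equation}

\begin{lem}\label{recurrence}
Let $L$ be a partial system containing no core. Then $L$ is sparse. If the point $x$ lies on exactly one line $\ell$, then
\begin{equation}\label{rec2}
\tE_L=(k-|\ell|+1)\,\tE_{L-x}+\sum_{M}\tE_{M},
\end{equation}
where $M$ runs over a list of sparse partial systems with $p(L)-1$ points. The list includes the result of every allowed transfer of $x$.
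\end{lem}

\begin{proof}
Every non-empty subfamily of $L$ has a loose line, and removing a loose line does not increase the excess. A pair of lines has excess at least $1$. So every subfamily with at least two lines has excess at least $1$, and in particular $L$ is sparse.

A map $\varphi$ counted by $E_{L-x}$ sends $\ell\setminus\{x\}$ into a unique block $B$. The number of ways to extend it to $x$ is $k-|\ell|+1$ minus the number of points $y\notin\ell$ with $\varphi(y)\in B$. Therefore
\begin{equation}\label{raw}
E_L=(k-|\ell|+1)E_{L-x}-\sum_{y\notin\ell}E_{L_y}.
\end{equation}
Here $L_y$ is obtained by replacing $x$ with $y$, whether or not this transfer is allowed, and $E_{L_y}$ and $\delta(L_y)$ are defined as for partial systems. We have $\delta(L-x)=\delta(L)$ and $\delta(L_y)=\delta(L)-1$. The replacement lowers the excess of a subfamily by at most $1$, so $L_y$ is sparse.

Suppose that two members $A,A'$ of a sparse family share at least $t$ points. By sparseness they share exactly $t$, so
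\[ |A\cup A'|-t=(|A|-t)+(|A'|-t). \]
Replacing $A$ and $A'$ by their union thus preserves both sparseness and $\delta$. It also preserves the set of maps being counted, since $t$ points determine a block. Starting from $L_y$, take such unions for as long as possible. If a set of more than $k$ points appears, then $E_{L_y}=0$. Otherwise we arrive at a sparse partial system $M$ with $E_M=E_{L_y}$ and $\delta(M)=\delta(L)-1$. For an allowed transfer $M=L_y$. Multiplying \eqref{raw} by $(-1)^{\delta(L)}$ gives \eqref{rec2}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nocancel}]
Call an expansion \emph{coherent} if it has no terms, or if all its terms of the largest weight $w$ have coefficients of sign $(-1)^w$. A linear combination of coherent expansions with positive coefficients is coherent. Moreover it has a term whenever one of the summands does, because terms of the largest weight cannot cancel. Multiplication by $c-v$, where $c$ is a constant, raises the largest weight by one and reverses the sign. So it also preserves coherence and the presence of a term.

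We claim that $\tE_L$ has a coherent expansion for every sparse partial system $L$. If $L$ contains a core, this is Lemma \ref{positive}. If $L$ has no points, then $\tE_L=1$. Otherwise $L$ has a point $x$ which is not a joint. The system $L-x$ contains no core, so it is sparse, and the claim follows by induction on $p(L)$ from \eqref{rec1} or \eqref{rec2}.

If $C$ itself contains a core, the proposition follows from Lemma \ref{expansion}. Otherwise let $C=L_0,L_1,\ldots,L_r$ be the given sequence, stopped at the first system containing a core. By Lemma \ref{recurrence} all these systems are sparse, and by Lemma \ref{positive} the expansion of $\tE_{L_r}$ has a term. For $i<r$, the function $\tE_{L_{i+1}}$ occurs on the right side of \eqref{rec1} or \eqref{rec2} for $L=L_i$, and all the expansions on that side are coherent. So if $\tE_{L_{i+1}}$ has a term, then so does $\tE_{L_i}$. Hence $\tE_C$ has a term.
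\end{proof}

\subsection{$t=2$}

\begin{proof}[Proof of Proposition~\ref{reach} for $t=2$]
We use induction on the number $m\geq4$ of lines of the system $L$. We may assume that $L$ contains no core.

If $m=4$, then no three lines are concurrent. If two lines are disjoint, then both are loose, so each has a point which is not a joint. Transfer one of these points to the other. The two lines now meet, and still no three lines are concurrent. After at most six such steps every two lines meet, and the four lines form a core.

Let $m\geq5$, and take a loose line. If its removal leaves a system which is not elementary, we use induction. Otherwise some point $z$ lies on at least $m-2$ lines of $L$, and on exactly $m-2$ since $L$ is not elementary. Call these lines rays, and let $g$ and $h$ be the other two lines. The joints of a ray are $z$ and its intersections with $g$ and $h$. At most two rays have three joints, since three such rays would form a core with $g$ and $h$. At most one ray passes through a common point of $g$ and $h$, and such a ray is loose. There are at least three rays, so we can choose two of them which include all the rays with three joints and avoid $g\cap h$. The other rays are loose, and we remove them. Four lines remain, no three of them concurrent, and this is the case $m=4$.
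\end{proof}

\subsection{$t\geq3$}

Call a set of three lines \emph{thin} if they have at most $t-3$ common points.

\begin{lem}\label{nothin}
If a partial system has at least three lines and no thin triple, then either all its lines share $t-2$ points or it satisfies \textup{(c)}.
\end{lem}

\begin{proof}
If two lines meet in exactly $t-2$ points, then every line contains these points. So assume that any two lines meet in $t-1$ points. Every line then misses at most one point of the intersection of any two lines.

Take two lines $A,B$ and let $D=A\cap B$. If the lines do not all share $t-2$ points, then there are lines $C$ and $C'$ which miss different points $c$ and $c'$ of $D$. Put $Z=D\setminus\{c\}$. Then $A\cap C=Z\cup\{a\}$ and $B\cap C=Z\cup\{b\}$ for distinct points $a,b\notin D$. Since $C'$ misses $c'\in Z$, it contains $a$ and $b$. Let $W=D\cup\{a,b\}$. The lines $A,B,C,C'$ each miss just one point of $W$, namely $b,a,c,c'$ respectively. So any two points of $W$ lie together on two of these four lines. Hence no line misses two points of $W$.
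\end{proof}

\begin{lem}\label{three}
Proposition \ref{reach} holds for systems with three lines.
\end{lem}

\begin{proof}
The three lines $A,B,C$ form a thin triple, so $j=|A\cap B\cap C|\leq t-3$. A transfer lowers the number of points. It is therefore enough to show that if the lines do not form a core, then some allowed transfer keeps them thin.

Say that $A$ is loose, and let $x\in A$ be a point which is not a joint. We have
\begin{equation}\label{looseA}
|A\cap B|+|A\cap C|-j\leq t,
\end{equation}
so $|A\cap B|+|A\cap C|\leq 2t-3$, and we may assume that $|A\cap B|\leq t-2$. If $B$ has a point which is not a joint, transfer $x$ to it. Otherwise $B\subseteq A\cup C$, and
\[ t+1\leq|B|=|A\cap B|+|B\cap C|-j\leq|A\cap B|+t-1-j. \]
Thus $|A\cap B|-j\geq2$. This gives $j\leq t-4$, and by \eqref{looseA} also $|A\cap C|\leq t-2$. So we can transfer $x$ to any point of $B\setminus A$.
\end{proof}

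\begin{proof}[Proof of Proposition~\ref{reach} for $t\geq3$]
Let $L$ be a counterexample with the fewest lines. It contains no core, and by Lemma \ref{three} it has at least four lines. By minimality, if $A$ is a loose line, then the family $L\setminus A$ of the remaining lines is elementary.

Suppose first that $L$ has no thin triple. By Lemma \ref{nothin} all its lines contain a set $Z$ of $t-2$ points. Removing $Z$ gives a partial system with parameters $(2,k-t+2)$. It is not elementary, since otherwise $L$ would satisfy (b). By the case $t=2$, some sequence of moves creates a core in it. The same moves, with $Z$ restored to every line, create a core in $L$, a contradiction.

So $L$ has a thin triple. By Lemma \ref{elementary} an elementary family has none. Hence
\begin{equation}\label{star}
\mbox{every loose line of $L$ belongs to every thin triple.}
\end{equation}

\medskip
\emph{Case 1: there is exactly one loose line $A$.} The family $L\setminus A$ has at least three lines, and by Lemma \ref{elementary} at least three of them are loose in $L\setminus A$. Choose three such lines. They are not loose in $L$, so each has a point which lies on $A$ and on no third line. This gives three joints of $A$, and every other line misses at least two of them. As long as $A$ has at most $t$ joints, it therefore meets every other line in at most $t-2$ points. We can then transfer a point of $A$ which is not a joint to any point outside $A$ on another line. This gives $A$ one more joint, destroys no joints, and leaves the three chosen points as they were. Repeating the step until $A$ has $t+1$ joints, we obtain a core.

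\medskip
\emph{Case 2: there are two loose lines $A$ and $B$.} Let $\cR$ be the set of the other lines, so $|\cR|\geq2$. By \eqref{star} there is a thin triple $\{A,B,C\}$, and no line of $\cR\setminus\{C\}$ is loose. Take $h\in\cR\setminus\{C\}$ and put $D=C\cap h$. Again by \eqref{star}, the triples $\{A,C,h\}$ and $\{B,C,h\}$ are not thin. So $A$ and $B$ each contain at least $t-2$ points of $D$, while $|A\cap B\cap D|\leq t-3$. It follows that $|D|=t-1$ and
\[ A\cap D=D\setminus\{a\},\qquad B\cap D=D\setminus\{b\} \]
for two distinct points $a,b\in D$.

We claim that every line of $\cR$ contains $D$. Suppose that $g\in\cR$ misses a point $d\in D$. By the symmetry between $A$ and $B$ we may assume that $d\neq a$. The four lines $A,C,g,h$ have at most $t-3$ common points, so the elementary family $L\setminus B$ satisfies (c). In that family the joints of $h$ are then the points of $(h\cap C)\cup(h\cap g)$, and the joints of $g$ are the points of $(g\cap C)\cup(g\cap h)$. Any further joint of $g$ or $h$ in $L$ lies on $B$. So removing $A$ from $L$ takes no joint away from $g$ or $h$, and neither of them is loose in $L\setminus A$. This contradicts Lemma \ref{elementary} and proves the claim.

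Two lines of $\cR$ thus meet exactly in $D$. Outside $D$, a line of $\cR$ has at most one point on $A$ and at most one on $B$. If it is not loose, then both points exist and they are distinct, so it forms a thin triple with $A$ and $B$. This applies to $h$, so by \eqref{star} the line $C$ is not loose either. Every line of $\cR$ therefore gives $A$ a different joint outside $D\cup B$, and gives $B$ a different joint outside $D\cup A$. Since $A$ and $B$ are loose and already have $t-2$ joints in $D$, we conclude that $|\cR|=2$, that $A$ and $B$ have exactly $t$ joints each, and that $A\cap B=D\setminus\{a,b\}$. Choose points $x\in A$ and $y\in B$ which are not joints. The transfer of $x$ to $y$ is allowed, and after it the four lines form a core.

In both cases $L$ is not a counterexample.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{main}]
If $C$ is elementary, then by Lemmas \ref{expansion}(i) and \ref{elementary} no core occurs in the expansion of $E_C$. So $N_C$ is a polynomial in $v$.

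Let $C$ be a configuration with $n$ lines which is not elementary. By Propositions \ref{nocancel} and \ref{reach}, some polynomial $a_K$ in the expansion of $E_C$ is non-zero. By Lemma \ref{expansion} its degree is at most $p(C)\leq kn$, and all cores in the expansion have at most $n$ lines. If $v\geq v_0(t,k,n)$ is admissible and is not one of the at most $kn$ roots of $a_K$, then Theorem \ref{basis} shows that $E_C$, and hence $N_C$, is not constant on the systems of order $v$.
\end{proof}

\section{Summary}

Every configuration count in a Steiner system has a unique formula in terms of $v$ and the counts of cores, linear in the latter. The cores disappear from this formula exactly when the configuration is elementary. Table \ref{table} spells this out for small $t$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|p{0.72\textwidth}|}
\hline
Systems & Constant configurations \\
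\hline
$S(2,3,v)$ & at most three lines; a star; a star and one more line, which avoids the centre and meets $0$, $1$, $2$ or $3$ lines of the star \\
\hline
$S(2,k,v)$ & at most three lines; all lines but at most one concurrent \\
\hline
$S(3,k,v)$ & at most two lines; three concurrent lines; lines through two given points, with at most one more line through one of the two; four lines through the four triples of a $4$-set \\
\hline
\end{tabular}
\medskip
\caption{Every configuration not listed here is variable.}
\label{table}
\end{table}

We have not determined the exact set of orders at which a given variable count varies. In particular, we do not know whether the exceptional orders allowed in Theorem \ref{main} for triple systems ever occur.

\end{document}
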